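\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}

\newcommand{\bfA}{\boldsymbol{A}}
\newcommand{\bfB}{\boldsymbol{B}}
\newcommand{\bfC}{\boldsymbol{C}}
\newcommand{\bfE}{\boldsymbol{E}}
\newcommand{\bfF}{\boldsymbol{F}}
\newcommand{\bfH}{\boldsymbol{H}}
\newcommand{\bfS}{\boldsymbol{S}}
\newcommand{\bfU}{\boldsymbol{U}}
\newcommand{\bfV}{\boldsymbol{V}}
\newcommand{\bfW}{\boldsymbol{W}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfy}{\boldsymbol{y}}
\newcommand{\bfzero}{\boldsymbol{0}}
\newcommand{\bfPi}{\boldsymbol{\varPi}}
\newcommand{\bfPhi}{\boldsymbol{\varPhi}}
\newcommand{\bfpsi}{\boldsymbol{\psi}}
\newcommand{\bfOmega}{\boldsymbol{\varOmega}}

\newcommand{\brI}{\mathbf{I}}
\newcommand{\brM}{\mathbf{M}}
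\newcommand{\brR}{\mathbf{R}}
\newcommand{\brT}{\mathbf{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\EITFF}{\operatorname{EITFF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}

\begin{document}
\title{Radon--Hurwitz Grassmannian codes via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fickus, Gomez-Leos and Iverson characterized the real and complex equi-isoclinic tight fusion frames whose subspaces have half the ambient dimension, and showed that every even permutation of those subspaces is realized by a unitary.
We give a simpler, self-contained proof.
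It rests on one observation: such subspaces form such a frame exactly when the reflections through any two of them have a prescribed scalar anticommutator.
Existence, explicit isometries and symmetry each follow from this in a few lines.
The same observation settles the case of total symmetry that those authors left open.
\end{abstract}

\section{Introduction}

Fix $\bbF\in\{\bbR,\bbC\}$, and consider $r$-dimensional subspaces $(\calU_i)_{i=1}^n$ of $\bbF^d$ with orthogonal projections $(\bfPi_i)_{i=1}^n$.
They are \textit{equi-isoclinic} if, for some $\sigma\in[0,1]$,
\begin{equation}
\label{eq.EI}
\bfPi_i\bfPi_j\bfPi_i=\sigma^2\bfPi_i,
\quad\forall\,i\neq j,
\end{equation}
and are \textit{tight} if $\sum_i\bfPi_i$ is a multiple of $\brI$.
A sequence with both properties is an \textit{equi-isoclinic tight fusion frame}, or $\EITFF_\bbF(d,r,n)$.
Such frames are optimal Grassmannian codes~\cite{DhillonHST08}, and they minimize the block coherence that governs recovery guarantees for block-sparse signals~\cite{EldarKB10}.

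The case $d=2r$ has a long history.
Wong~\cite{Wong61} and Wolf~\cite{Wolf63} tied isoclinic subspaces to the matrix equations of Radon and Hurwitz~\cite{Radon22,Hurwitz23}, and showed that they assemble into spheres in the Grassmannian.
Lemmens and Seidel~\cite{LemmensS73} used Gram matrices to settle existence over $\bbR$.
See~\cite{IversonO25} for further history, including work of Hoggar, and~\cite{IversonO25,KribsPT25} for recent developments.
Fickus, Gomez-Leos and Iverson~\cite{FickusGI25} treated both fields, proving the following for all $r\geq1$ and $n\geq3$.
First, every $\EITFF_\bbF(2r,r,n)$ can be put in an explicit normal form.
Second, one exists if and only if $n\leq\rho_\bbF(r)+2$.
Here, writing $r=(2a+1)2^{4b+c}$ with integers $a,b\geq0$ and $0\leq c\leq3$,
\begin{equation}
\label{eq.rho}
\rho_\bbR(r):=8b+2^c,
\qquad
\rho_\bbC(r):=8b+2c+2.
\end{equation}
Third, every even permutation is a symmetry of every such frame.

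We reprove all three statements in full (Theorems~\ref{thm.isometries}, \ref{thm.existence} and~\ref{thm.even}).
The argument of~\cite{FickusGI25} singles out one subspace and encodes the others by $n-1$ unitaries of size $r$, which turn out to form a kind of simplex.
That choice conceals the symmetry.
To recover it, the authors first assume that the unitaries are skew-Hermitian and treat two types of transposition by separate block computations.
They then embed a general frame in one of twice the dimension, and read off its symmetries from corners of products of block matrices.

Our point is that no subspace needs to be singled out: the $n$ reflections $2\bfPi_i-\brI$ already form a simplex of the same kind (Theorem~\ref{thm.reflections}).
Existence thereby reduces to that of $n-1$ anticommuting reflections, with no use of the Welch bound or of a normal form.
The unitaries that permute the subspaces are simply products of the differences $\bfPi_j-\bfPi_k$, suitably scaled.
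We also recover the results of~\cite{FickusGI25} on total symmetry and decide the remaining case (Theorem~\ref{thm.total}).

The tools are classical, and we claim only this use of them.
Viewing subspaces as traceless Hermitian matrices goes back to~\cite{ConwayHS96} in the packing literature, and the squared difference of two projections is a standard device~\cite{Davis58}.
Real anticommuting reflections are the \textit{Clifford systems} of Ferus, Karcher and M\"unzner, who also studied the fixed spaces of the reflections in their span~\cite[\S\S3--4]{FerusKM81}.
Our unitaries are an instance of the Clifford algebra construction of Schur's spin representation of the symmetric group~\cite{Schur11}.
No proof below relies on a cited result.
In particular, we take~\eqref{eq.rho} as a definition and include a proof of the Radon--Hurwitz theorem, whose real upper bound is quoted in~\cite{FickusGI25}.

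\section{Preliminaries}

Let $\bbN$ be the set of positive integers and let $[n]:=\{1,\dotsc,n\}$.
Two sequences of subspaces are \textit{equivalent} if one unitary carries each member of the first onto the corresponding member of the second.
An \textit{isometry} for a subspace is a matrix $\bfPhi$ whose columns are an orthonormal basis of it, so that $\bfPhi\bfPhi^*$ is its projection.

A \textit{reflection} is a unitary with square $\brI$, or equivalently a Hermitian unitary.
The rule $\bfS=2\bfPi-\brI$ matches the $r$-dimensional subspaces of $\bbF^{2r}$ with the reflections of trace zero.
If a unitary anticommutes with a reflection, then it interchanges the $\pm1$-eigenspaces of that reflection.
These then have equal dimension, and the reflection has trace zero.

\subsection{Radon--Hurwitz theory}

A \textit{$(p,q)$-system} is a sequence of $p+q$ pairwise anticommuting unitaries, of which $p$ have square $\brI$ and $q$ have square $-\brI$.
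Let $\calD(p,q)$ be the set of all $d\in\bbN$ for which $\bbF^{d\times d}$ contains a $(p,q)$-system, and write $k\calD:=\{kd:d\in\calD\}$.

\begin{lemma}[Classical]
\label{lem.RH}
For all integers $p,q\geq0$ and $r\geq1$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\calD(p+1,q+1)=2\calD(p,q)$.
\item $\calD(p+1,q)=\calD(q+1,p)$.
\item $r\in\calD(0,q)$ if and only if $q<\rho_\bbF(r)$.
\end{enumerate}
\end{lemma}

Part (c) is the Radon--Hurwitz theorem.
The short proof in the appendix is a matrix form of the usual periodicity argument for Clifford algebras, in the manner of Shapiro's $(s,t)$-families~\cite{Shapiro77,Shapiro00}.

\subsection{Regular simplices}

For $m\geq1$, a \textit{simplex} in $\bbR^m$ consists of unit vectors $(\bfpsi_i)_{i=1}^{m+1}$ with pairwise inner products $-\frac1m$.
One is obtained by projecting the standard basis of $\bbR^{m+1}$ onto the sum-zero hyperplane and normalizing.
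The kernel of the Gram matrix of a simplex is spanned by the all-ones vector.
Hence a simplex spans $\bbR^m$, and up to scale its only linear relation is $\sum_i\bfpsi_i=\bfzero$.

We borrow two terms from~\cite{FickusGI25}.
Unitaries $(\bfA_i)_{i=1}^{m+1}$ form a \textit{$\rho$-simplex} if $\bfA_i^*\bfA_j^{}+\bfA_j^*\bfA_i^{}=-\frac2m\brI$ for $i\neq j$.
Unitaries $(\bfC_k)_{k=1}^m$ are \textit{$\rho$-orthonormal} if $\bfC_k^*\bfC_l^{}+\bfC_l^*\bfC_k^{}=\bfzero$ for $k\neq l$.
These notions differ by a linear change of variables, as observed in~\cite[Theorem~3.2(a)]{FickusGI25}.
The appendix gives a direct proof.

\begin{lemma}
\label{lem.simplex}
Fix any simplex $(\bfpsi_i)_{i=1}^{m+1}$ in $\bbR^m$.
Matrices $(\bfA_i)_{i=1}^{m+1}$ in $\bbF^{d\times d}$ form a $\rho$-simplex if and only if
\begin{equation*}
\bfA_i=\sum_{k=1}^m\bfpsi_i(k)\bfC_k,
\quad\forall\,i\in[m+1],
\end{equation*}
for some $\rho$-orthonormal $(\bfC_k)_{k=1}^m$.
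The two sequences then have the same real span.
\end{lemma}

\section{Characterizing Radon--Hurwitz EITFFs}

From now on, $r\geq1$ and $n\geq3$ are integers, and
\begin{equation*}
\alpha:=\sqrt{\tfrac{n-2}{2n-2}},
\qquad
\beta:=\sqrt{\tfrac{n}{2n-2}},
\qquad
\gamma:=-\tfrac1{n-1}.
\end{equation*}
Thus $2\alpha^2=1+\gamma$ and $2\beta^2=1-\gamma$.
All of our results come from the following criterion.

\begin{theorem}
\label{thm.reflections}
Subspaces $(\calU_i)_{i=1}^n$ of $\bbF^{2r}$, each of dimension $r$, form an EITFF if and only if their reflections $\bfS_i:=2\bfPi_i-\brI$ form a $\rho$-simplex, that is,
\begin{equation}
\label{eq.key}
\bfS_i\bfS_j+\bfS_j\bfS_i=2\gamma\brI,
\quad\forall\,i\neq j.
\end{equation}
\end{theorem}

\begin{proof}
If~\eqref{eq.EI} holds with $\sigma=1$, then the subspaces coincide and are not tight.
For $\sigma<1$, we claim that~\eqref{eq.EI} is equivalent to
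\begin{equation}
\label{eq.difference}
(\bfPi_i-\bfPi_j)^2=(1-\sigma^2)\brI,
\quad\forall\,i\neq j.
\end{equation}
Indeed, $(\bfPi_i-\bfPi_j)^2\bfPi_i=\bfPi_i-\bfPi_i\bfPi_j\bfPi_i$.
So~\eqref{eq.EI} says precisely that, for all $i\neq j$, the two sides of~\eqref{eq.difference} agree on $\calU_i$ and on $\calU_j$.
In that event $\calU_i\cap\calU_j=\{\bfzero\}$, since the left side vanishes there.
Hence $\calU_i+\calU_j=\bbF^{2r}$, and the claim follows.

As $\bfS_i-\bfS_j=2(\bfPi_i-\bfPi_j)$, we may rewrite~\eqref{eq.difference} as $\bfS_i\bfS_j+\bfS_j\bfS_i=2t\brI$, where $t:=2\sigma^2-1\in[-1,1)$.
When this holds,
\begin{equation*}
\Bigl(\sum_{i=1}^n\bfS_i\Bigr)^2=n\bigl(1+(n-1)t\bigr)\brI.
\end{equation*}
Tightness means that the traceless Hermitian matrix $\sum_i\bfS_i$ is zero, and so it occurs exactly when $t=\gamma$.
\end{proof}

The normal form of~\cite[Theorem~3.1]{FickusGI25} is~\eqref{eq.key} written in an eigenbasis of $\bfS_n$.

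\begin{theorem}
\label{thm.isometries}
Every $\EITFF_\bbF(2r,r,n)$ is equivalent to one with isometries
\begin{equation}
\label{eq.isometries}
\bfPhi_i=\begin{bmatrix}\alpha\brI\\\beta\bfB_i\end{bmatrix},
\ \forall\,i\in[n-1],
\qquad
\bfPhi_n=\begin{bmatrix}\brI\\\bfzero\end{bmatrix},
\end{equation}
where $(\bfB_i)_{i=1}^{n-1}$ is a $\rho$-simplex in $\bbF^{r\times r}$.
Conversely, for every such $\rho$-simplex, \eqref{eq.isometries} gives isometries of an $\EITFF_\bbF(2r,r,n)$.
\end{theorem}

\begin{proof}
Up to equivalence, $\bfS_n=\bigl[\begin{smallmatrix}\brI&\bfzero\\\bfzero&-\brI\end{smallmatrix}\bigr]=2\bfPhi_n^{}\bfPhi_n^*-\brI$.
Hermitian matrices $(\bfS_i)_{i=1}^{n-1}$ then satisfy the $j=n$ cases of~\eqref{eq.key} exactly when
\begin{equation}
\label{eq.blocks}
\bfS_i=\begin{bmatrix}\gamma\brI&2\alpha\beta\bfB_i^*\\2\alpha\beta\bfB_i&-\gamma\brI\end{bmatrix}
\end{equation}
for some $\bfB_i\in\bbF^{r\times r}$.
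For $i,j\in[n-1]$, the matrix $\bfS_i\bfS_j+\bfS_j\bfS_i$ then equals
\begin{equation*}
2\gamma^2\brI+(1-\gamma^2)
\left[\begin{smallmatrix}
\bfB_i^*\bfB_j^{}+\bfB_j^*\bfB_i^{}&\bfzero\\
\bfzero&\bfB_i^{}\bfB_j^*+\bfB_j^{}\bfB_i^*
\end{smallmatrix}\right].
\end{equation*}
With $i=j$, this shows that $\bfS_i$ is a reflection exactly when $\bfB_i$ is unitary, in which case $\bfPhi_i$ is an isometry and $\bfS_i=2\bfPhi_i^{}\bfPhi_i^*-\brI$.
For unitary $\bfB_i$ and $\bfB_j$, the two diagonal blocks above are conjugate via $\bfB_j$.
So the remaining cases of~\eqref{eq.key} say that $\bfB_i^*\bfB_j^{}+\bfB_j^*\bfB_i^{}=\frac{2\gamma}{1+\gamma}\brI=-\frac2{n-2}\brI$ for $i\neq j$.
Both directions now follow from Theorem~\ref{thm.reflections}.
\end{proof}

Lemma~\ref{lem.simplex}, with $m=n-2$, describes all such $(\bfB_i)_{i=1}^{n-1}$.
We turn to existence~\cite[Theorem~3.2(b)]{FickusGI25}, for which the normal form is not needed.

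\begin{theorem}
\label{thm.existence}
Fix a simplex $(\bfpsi_i)_{i=1}^n$ in $\bbR^{n-1}$.
Matrices $(\bfPi_i)_{i=1}^n$ in $\bbF^{2r\times2r}$ are the projections of an $\EITFF_\bbF(2r,r,n)$ if and only if
\begin{equation}
\label{eq.projections}
\bfPi_i=\frac12\Bigl(\brI+\sum_{k=1}^{n-1}\bfpsi_i(k)\bfE_k\Bigr),
\quad\forall\,i\in[n],
\end{equation}
for some pairwise anticommuting reflections $(\bfE_k)_{k=1}^{n-1}$.
Such a frame exists if and only if $n\leq\rho_\bbF(r)+2$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem.simplex} preserves real spans, so it matches Hermitian $\rho$-simplices $(\bfS_i)_{i=1}^n$ with Hermitian $\rho$-orthonormal sequences $(\bfE_k)_{k=1}^{n-1}$, that is, with anticommuting reflections.
Since $n-1\geq2$, each $\bfE_k$ has trace zero, and hence so does each $\bfS_i$.
Theorem~\ref{thm.reflections} thus gives the first claim.
By it and Lemma~\ref{lem.RH}, a frame exists exactly when
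\begin{equation*}
2r\in\calD(n-1,0)=\calD(1,n-2)=2\calD(0,n-3),
\end{equation*}
that is, when $n-3<\rho_\bbF(r)$.
\end{proof}

\begin{example}
Let
$\brM=\bigl[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr]$,
$\brT=\bigl[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr]$ and
$\brR=\bigl[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr]$.
The four vectors $\frac1{\sqrt3}(\pm1,\pm1,\pm1)$ with an even number of minus signs form a simplex.
Applied to the reflections $(\brM,\brT,\rmi\brR)$, formula~\eqref{eq.projections} gives the familiar tetrahedron in the Bloch sphere, an $\EITFF_\bbC(2,1,4)$.
Applied to $(\brM\otimes\brI,\brT\otimes\brI,\brR\otimes\brR)$, it gives an $\EITFF_\bbR(4,2,4)$.
\end{example}

\section{Symmetries of Radon--Hurwitz EITFFs}

A permutation $\pi$ of $[n]$ is a \textit{symmetry} of $(\calU_i)_{i=1}^n$ if some unitary maps each $\calU_i$ onto $\calU_{\pi(i)}$, or equivalently, conjugates each $\bfS_i$ to $\bfS_{\pi(i)}$.
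The sequence is \textit{totally symmetric} if every permutation is a symmetry.
The first assertion below is~\cite[Theorem~4.1(c)]{FickusGI25}.

\begin{theorem}
\label{thm.even}
Every even permutation is a symmetry of every $\EITFF_\bbF(2r,r,n)$.
Such a frame is totally symmetric if and only if some unitary anticommutes with all of its reflections $\bfS_i$.
\end{theorem}

\begin{proof}
Let $\tau$ be a transposition $(jk)$ and put $\bfW:=\frac1{2\beta}(\bfS_j-\bfS_k)$.
By~\eqref{eq.key}, $\bfW$ is a reflection, and it anticommutes with $\bfS_i$ for $i\notin\{j,k\}$.
Moreover,
\begin{equation*}
(\bfS_j-\bfS_k)\bfS_j=\brI-\bfS_k\bfS_j=-\bfS_k(\bfS_j-\bfS_k),
\end{equation*}
and likewise with $j$ and $k$ exchanged.
Thus $\bfW\bfS_i\bfW^*=-\bfS_{\tau(i)}$ for all $i$.
Taking products gives, for each permutation $\pi$, a unitary $\bfW_{\!\pi}$ with
\begin{equation}
\label{eq.sign}
\bfW_{\!\pi}^{}\bfS_i\bfW_{\!\pi}^*=\sgn(\pi)\bfS_{\pi(i)},
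\quad\forall\,i\in[n].
\end{equation}
This proves the first assertion.
If $\pi$ is odd, then by~\eqref{eq.sign} a unitary $\bfV$ conjugates each $\bfS_i$ to $\bfS_{\pi(i)}$ exactly when $\bfW_{\!\pi}^*\bfV$ conjugates each $\bfS_i$ to $-\bfS_i$.
This proves the second.
\end{proof}

The three statements from the introduction are now proved.
The next result contains~\cite[Theorems~4.3 and~4.4]{FickusGI25}.
It also covers the case $\bbF=\bbR$, $c=2$, $n=\rho_\bbR(r)+2$, which was left open there.
In particular, it confirms those authors' suspicion that an $\EITFF_\bbR(8,4,6)$ is never totally symmetric.
The proof uses the product of a Clifford system, a standard invariant~\cite[\S3.5]{FerusKM81}.

\begin{theorem}
\label{thm.total}
With $c$ as in~\eqref{eq.rho}, a totally symmetric $\EITFF_\bbF(2r,r,n)$ exists if and only if
\begin{equation*}
n\leq\begin{cases}
\rho_\bbF(r)+2,&\bbF=\bbR\text{ and }c\in\{0,1\},\\
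\rho_\bbF(r)+1,&\text{otherwise}.
\end{cases}
\end{equation*}
\end{theorem}

\begin{proof}
Let $m:=n-1$.
The $\bfS_i$ and the $\bfE_k$ in~\eqref{eq.projections} have the same span.
By Theorems~\ref{thm.existence} and~\ref{thm.even}, we therefore seek an $(m,0)$-system $(\bfE_k)_{k=1}^m$ in $\bbF^{2r\times2r}$ and a unitary $\bfU$ that anticommutes with every $\bfE_k$.
Theorem~\ref{thm.existence}, applied to $n+1$, gives
\begin{equation}
\label{eq.one more}
2r\in\calD(m+1,0)
\iff
n\leq\rho_\bbF(r)+1.
\end{equation}
When this holds, the extra reflection serves as $\bfU$.
No frame exists for $n>\rho_\bbF(r)+2$, so it remains to treat $m=\rho_\bbF(r)+1$.
Here $(m,0)$-systems exist, and for any of them we put $\bfOmega:=\bfE_1\dotsm\bfE_m$.

If $\bbF=\bbR$ and $c=0$, then $m$ is even, and $\bfU=\bfOmega$ works.
If $\bbF=\bbR$ and $c=1$, then $m=8b+3$, and Lemma~\ref{lem.RH} gives $\calD(m,1)=\calD(2,8b+2)=4\calD(0,8b)$.
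This set contains $2r$ because $\rho_\bbR(\frac r2)=8b+1$, and an $(m,1)$-system supplies both $(\bfE_k)_{k=1}^m$ and $\bfU$.

In all other cases $m$ is odd, with $m\equiv1\pmod4$ if $\bbF=\bbR$.
Then $\bfOmega$ commutes with each $\bfE_k$, and $\bfOmega^2=(-1)^{m(m-1)/2}\brI$.
So $\bfH:=\lambda\bfOmega$ is a reflection for some $\lambda\in\{1,\rmi\}\cap\bbF$.
If $\bfU$ existed, it would anticommute with $\bfH$, whose fixed space would then have dimension $r$.
Restricting the $\bfE_k$ to that space gives $r\in\calD(m,0)$.
Hence $2r\in\calD(m+1,1)\subseteq\calD(m+1,0)$, contrary to~\eqref{eq.one more}.
\end{proof}

\begin{remark}
Parts (a) and (b) of~\cite[Theorem~4.1]{FickusGI25} follow as well.
If every $\bfB_i$ in~\eqref{eq.isometries} is skew-Hermitian, then $\bigl[\begin{smallmatrix}\bfzero&\brI\\\brI&\bfzero\end{smallmatrix}\bigr]$ anticommutes with $\bfS_n$ and with each matrix~\eqref{eq.blocks}, so the frame is totally symmetric.
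By Lemma~\ref{lem.simplex}, a skew-Hermitian $\rho$-simplex $(\bfB_i)_{i=1}^{n-1}$ exists exactly when $r\in\calD(0,n-2)$, that is, when $n\leq\rho_\bbF(r)+1$.
\end{remark}

\section{Conclusions and Future Work}

An EITFF with $d=2r$ is a regular simplex in the span of anticommuting reflections, and its normal form, existence and symmetries can all be read off from~\eqref{eq.key}.
The essential use of $d=2r$ is that two of the subspaces span the whole space.
For larger $d$, the matrix $(\bfPi_i-\bfPi_j)^2$ is instead a multiple of the projection onto $\calU_i+\calU_j$.
It would be interesting to know whether this weaker relation forces any symmetry when $d$ is only slightly larger than $2r$.

\appendix

\begin{proof}[Proof of Lemma~\ref{lem.RH}]
For (a), take members $\bfE$ and $\bfF$ of a $(p+1,q+1)$-system in $\bbF^{d\times d}$ with $\bfE^2=\brI$ and $\bfF^2=-\brI$.
Then $\bfE\bfF$ is a reflection that anticommutes with $\bfE$, so its fixed space has dimension $\frac d2$.
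The other $p+q$ members commute with $\bfE\bfF$, and so restrict to a $(p,q)$-system on that space.
Conversely, a $(p,q)$-system $(\bfA_k)$ yields the $(p+1,q+1)$-system
\begin{equation*}
\left[\begin{smallmatrix}\bfzero&\brI\\\brI&\bfzero\end{smallmatrix}\right],\quad
\left[\begin{smallmatrix}\bfzero&-\brI\\\brI&\bfzero\end{smallmatrix}\right],\quad
\left[\begin{smallmatrix}\bfA_k&\bfzero\\\bfzero&-\bfA_k\end{smallmatrix}\right],\ k\in[p+q].
\end{equation*}

For (b), suppose that a reflection $\bfH$ commutes or anticommutes with each member of a system.
Replace each member $\bfA$ that anticommutes with $\bfH$ by $\bfH\bfA$.
The members are still pairwise anticommuting unitaries, and $(\bfH\bfA)^2=-\bfA^2$.
Taking $\bfH$ to be a member with square $\brI$ proves (b).
We may instead take $\bfH$ to be the product of four members with the same square.
This is a reflection that anticommutes with those four and commutes with the rest, and so
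\begin{equation}
\label{eq.shift}
\calD(p+4,q)=\calD(p,q+4).
\end{equation}

For (c), write $\calD_q:=\calD(0,q)$ and note that $\calD_0=\calD(1,0)=\bbN$.
If $\bbF=\bbC$, multiplying members by $\rmi$ shows that $\calD(p,q)$ depends only on $p+q$.
Then (a) gives $\calD_q=2^{\lfloor q/2\rfloor}\bbN$, which contains $r$ exactly when $q<2(4b+c)+2$.

Now let $\bbF=\bbR$.
A $(0,1)$-system makes $\bbR^d$ a vector space over $\bbC$, and a $(0,2)$-system makes it one over the quaternions $\bbH$.
Conversely, multiplication by $\rmi$ on $\bbC^k$ is a $(0,1)$-system, and left multiplication by $\rmi,\mathrm{j},\mathrm{k}$ on $\bbH^k$ is a $(0,3)$-system.
Thus $\calD_1=2\bbN$ and $\calD_2=\calD_3=4\bbN$.
By~\eqref{eq.shift} and (b), $\calD_{q+4}=\calD(4,q)=\calD(q+1,3)$.
So by (a), the sets
\begin{equation*}
\calD_4=2\calD_2,\quad
\calD_5=4\calD_1,\quad
\calD_6=8\calD_0,\quad
\calD_7=8\calD(1,0)
\end{equation*}
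all equal $8\bbN$, and $\calD_{q+8}=\calD(4,q+4)=16\calD_q$.
In summary, if $q=8s+t$ with $0\leq t\leq7$, then $\calD_q=2^{4s+e}\bbN$, where $e\in\{0,1,2,3\}$ is least with $t<2^e$.
This set contains $r$ exactly when either $s<b$, or $s=b$ and $t<2^c$; that is, when $q<8b+2^c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.simplex}]
A $\rho$-simplex satisfies $(\sum_i\bfA_i)^*(\sum_i\bfA_i)=\bfzero$, and so $\sum_i\bfA_i=\bfzero$.
Under either condition of the lemma, there is thus a unique real-linear map $L(\bfx)=\sum_k\bfx(k)\bfC_k$ on $\bbR^m$ with $L(\bfpsi_i)=\bfA_i$ for all $i$.
Its image is the real span of either sequence.
The identity
\begin{equation*}
L(\bfx)^*L(\bfy)+L(\bfy)^*L(\bfx)=2\langle\bfx,\bfy\rangle\brI
\end{equation*}
is bilinear, so it holds for all $\bfx,\bfy\in\bbR^m$ once it holds for all $\bfx,\bfy$ in some spanning set.
On the simplex, it says that $(\bfA_i)_{i=1}^{m+1}$ is a $\rho$-simplex.
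On the standard basis, it says that $(\bfC_k)_{k=1}^m$ is $\rho$-orthonormal.
\end{proof}

\end{document}
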